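\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\set#1{\left\{#1\right\}}
\def\nats{\mathbb{N}}
\def\unit{\mathbf{e}}
\def\ch{\mathbf{s}}
\def\supp{\mathrm{supp}}
\def\hd{\mathrm{hd}}
\def\var{\mathrm{var}}
\def\ter{\mathrm{ter}}
\def\st{\mathrm{st}}
\def\sz{\mathrm{sz}}
\def\gr{\mathrm{gr}}

\begin{document}

\title{Bounded Underapproximations of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Ganty, Majumdar and Monmege showed how to compute, for a context-free language $L$, an expression $B=w_1^*\cdots w_q^*$ such that $L\cap B$ and $L$ have the same Parikh image. We determine how large $B$ must be. For grammars in Chomsky normal form with $n$ variables and $d\geq2$ letters, the worst case is $2^{\Theta(n)}\max(1,d/n)^{\lceil n/2\rceil}$. The same bound holds for the number of stars, for the total length of the words, and for the size of a grammar generating a bounded subset of $L$ with the same Parikh image. For arbitrary grammars with right-hand sides of length at most $r$, the worst-case total length is $\bigl(r^{2n}\binom{d+(r-1)(n+1)}{d}\bigr)^{1+o(1)}$ as $r$ and $d$ grow, uniformly in $n$. The upper bounds are effective. As an application, we extend the construction to all multiple context-free languages.
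\end{abstract}

\section{Introduction}

Reachability in a program with several recursive threads amounts to the question of whether some context-free languages have a common word, which is undecidable. The question becomes decidable if the search is confined to a \emph{bounded expression} $B=w_1^*\cdots w_q^*$ \cite{GS}. Ganty, Majumdar and Monmege \cite{GMM} proposed to choose $B$ so that a given context-free language $L$ loses no word up to permutation, that is, so that $L\cap B$ and $L$ have the same Parikh image. Their main theorem says that such a $B$ can always be computed.

The expression $B$ is then the input of a decision procedure, so the cost of the method depends on its size. We give a new construction and prove that the size of its output is optimal. There are three contributions.

\smallskip\noindent{\bf Small Parikh-equivalent bounded subsets.}
For a grammar in Chomsky normal form with $n\geq3$ variables and $d$ letters, we compute an expression of size $2^{O(n)}\max(1,d/n)^{\lceil n/2\rceil}$. Thus $d$ does not appear in the exponent. This matters in verification, where letters are statements or global states and the alphabet grows with the program. Our construction applies to every grammar, and its size bound does not depend on the number of productions.

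\smallskip\noindent{\bf Matching lower bounds.}
The above bound is tight for all alphabets with at least two letters. It stays tight if we count only the stars, and also if we drop the expression and ask only for a grammar of a bounded subset. When right-hand sides are long and letters are many, we also obtain the constant in the exponent. We do not determine that constant for Chomsky normal form or for a fixed alphabet.

\smallskip\noindent{\bf Beyond context-free languages.}
Because the construction works on derivation trees, it extends to multiple context-free grammars of any fan-out.

\smallskip\noindent{\bf Related Work.}
The existence of $B$ goes back to Latteux and Leguy \cite{LL} and to Blattner and Latteux \cite{BL}. The construction of \cite{GMM} uses Newton's iteration followed by nested substitutions, and comes with a complexity bound for the first step only. The analogous property for Parikh automata is proved in \cite{CFM}. We know of no earlier tight bound on $B$.

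The closest quantitative results concern Parikh's theorem. In Chomsky normal form, indecomposable pumping derivations have length $2^{O(n)}$ \cite{Kop}, so they have $2^{O(nd)}$ Parikh images. The bounds of \cite{To,EGKL} on semilinear representations also have a product of $n$ and $d$ in the exponent. For such representations this is unavoidable: $n$ variables generate the finite language of all words of length $2^{n-1}$, which for $d=n$ has $2^{\Omega(n^2)}$ Parikh vectors. In that range our expressions have size $2^{O(n)}$.

We use several known ideas. Comparing subset sums to bound the support of an integer solution is due to Eisenbrand and Shmonin \cite{ES}. Hague, Je\.z and Lin \cite{HJL} apply this to derivations, setting aside a few productions to preserve connectivity. Rohwedder and W\k{e}grzycki \cite{RW} use lexicographically least solutions to restrict the possible supports in integer programming. We combine these ideas to count the pumping derivations that $B$ has to mention. On the side of lower bounds, Kopczy\'nski \cite{Kop} gave grammars over three letters whose Parikh images are cones with exponentially many edges, and Sect.~\ref{sec-digits} follows his idea of placing Parikh vectors on a parabola. The spheres of Sect.~\ref{sec-spheres} come from Behrend \cite{Beh}.

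\section{Preliminaries}

\noindent{\bf Vectors and Words.}
We write $\unit_i$ for a unit vector, $\|x\|$ for the sum of the absolute values of the entries of $x$, $\supp(x)$ for its support, and $\mathbf 1_F$ for the indicator vector of a set $F$. The Parikh image $\Pi(w)$ counts the occurrences of each letter in $w$. Words of the form $uv$ and $vu$ are \emph{conjugate}. A nonempty word is \emph{primitive} if it is not a proper power, and every nonempty word is a power of a unique primitive word, its \emph{root}. By the theorem of Fine and Wilf \cite{Lot}, if every power of a nonempty word $u$ is a factor of $z^\omega=zzz\cdots$, then $u$ and $z$ have conjugate roots.

\smallskip\noindent{\bf Context-free Languages.}
A grammar $G=(\mathcal X,\Sigma,\delta,S)$ has variables $\mathcal X$, letters $\Sigma$, productions $\delta$ and initial variable $S$. A production $X\to\alpha$ has \emph{head} $X$ and \emph{body} $\alpha$. The size of $G$ is $|G|=|\mathcal X|+|\Sigma|+\sum_{X\to\alpha}(1+|\alpha|)$. For $n\geq1$ and $r,d\geq2$, an \emph{$(n,r,d)$-grammar} has $n$ variables and $d$ letters, not necessarily all used, and bodies of length at most $r$. In Chomsky normal form (CNF), each body is a letter or two variables. Up to the empty word, every $G$ is equivalent to a CNF grammar with $O(|G|)$ variables.

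For $x\in\nats^\delta$, viewed as a multiset of productions, let $\hd(x)\in\nats^{\mathcal X}$ count the heads, $\var(x)\in\nats^{\mathcal X}$ the variables in the bodies, and $\ter(x)\in\nats^\Sigma$ the letters in the bodies. Let $A$ be the integer matrix with $Ax=\hd(x)-\var(x)$. The \emph{count vector} of a derivation records how often it uses each production. The \emph{graph} of $F\subseteq\delta$ has one edge from $X$ to $Y$ for each occurrence of $Y$ in the body of a production of $F$ with head $X$.

\begin{lemma}[from \cite{Esp}, see also \cite{Kop}]\label{lem-euler}
Let $\gamma$ be a sentential form whose variables are counted by $c\in\nats^{\mathcal X}$. A vector $x\in\nats^\delta$ is the count vector of a derivation from $\gamma$ iff $c-Ax\geq0$ and every head of $\supp(x)$ is reachable from a variable of $\gamma$ in the graph of $\supp(x)$. The variables of the derived form are then counted by $c-Ax$.
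\end{lemma}

Such a derivation can be found in time polynomial in $|G|$, $|\gamma|$ and $\|x\|$, by always taking a step after which the criterion still holds.

\smallskip\noindent{\bf Bounded Languages.}
A bounded expression $B=w_1^*\cdots w_q^*$, with all $w_i$ nonempty, has $q$ \emph{stars} and \emph{size} $\sum_i|w_i|$. A language is \emph{bounded} if it is contained in such a $B$.

\begin{lemma}[from \cite{GS}]\label{lem-gs}
Bounded languages are closed under finite union and concatenation. If a grammar without useless variables generates a bounded language, then each variable $X$ has words $\mathit{left}_X$ and $\mathit{right}_X$ such that $X\Rightarrow^*uXv$ with $u,v\in\Sigma^*$ implies $u\in\mathit{left}_X^*$ and $v\in\mathit{right}_X^*$.
\end{lemma}

\noindent{\bf Proof Plan.}
We study the following problem from \cite{GMM}.

\begin{problem}\label{pb}
Given $L$, find a bounded expression $B$ with $\Pi(L\cap B)=\Pi(L)$.
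\end{problem}

We call such a $B$ a \emph{solution} for $L$. Let $\st(L)$ be the least number of stars of a solution, and $\sz(L)$ the least size of a solution. Let $\gr(L)$ be the least size of a grammar generating a bounded $L'\subseteq L$ with $\Pi(L')=\Pi(L)$. We write $\st(n,r,d)$, $\sz(n,r,d)$ and $\gr(n,r,d)$ for the maxima over the languages of $(n,r,d)$-grammars. Unless stated otherwise,
\[k=(r-1)(n+1)\qquad\text{and}\qquad E=\binom{d+k}{k}\enspace.\]
Implied constants and the threshold $n_0$ are absolute, except where $n$ is said to be fixed. Our results are the following.

\begin{theorem}\label{th-upper}
From an $(n,r,d)$-grammar $G$ for $L$ one can compute, in time $r^{O(n)}E\,|G|^{O(1)}$,
\begin{enumerate}
\item[(i)] a solution for $L$ with at most $2^{O(n)}r^nE$ stars and size at most $2^{O(n)}r^{2n+1}E$;
\item[(ii)] a grammar of size $r^{O(n)}E$ for a bounded $L'\subseteq L$ with $\Pi(L')=\Pi(L)$.
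\end{enumerate}
If $G$ is in CNF and $n\geq3$, the same holds with $r=2$ and $k=\lceil n/2\rceil$.
\end{theorem}

\begin{theorem}\label{th-lower}
Each of $\st(n,r,d)$, $\sz(n,r,d)$ and $\gr(n,r,d)$ is
\begin{enumerate}
\item[(i)] at least $r^{-O(n)}E$;
\item[(ii)] at least $r^{\Omega(n)}$ if $n\geq n_0$, even for $d=2$.
\end{enumerate}
Moreover, as $\min(r,d)\to\infty$ and uniformly in $n\geq1$,
\begin{enumerate}
\item[(iii)] $\st(n,r,d)=(r^nE)^{1+o(1)}$ and $\sz(n,r,d)=(r^{2n}E)^{1+o(1)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th-cnf}
Over CNF grammars with $n\geq n_0$ variables and $d\geq2$ letters, the maximum of each of $\st$, $\sz$ and $\gr$ is
\[2^{\Theta(n)}\max(1,d/n)^{\lceil n/2\rceil}\enspace.\]
For every fixed $n\geq3$ it is $\Theta(d^{\lceil n/2\rceil})$. Over arbitrary grammars of size at most $s$ it is $2^{\Theta(s)}$.
\end{theorem}

Sect.~\ref{sec-normal} shows that every Parikh vector of $L$ is obtained from a small tree by inserting pumps from a short list. Sect.~\ref{sec-construction} deduces Th.~\ref{th-upper}. Sect.~\ref{sec-lower} proves Th.~\ref{th-lower} and Th.~\ref{th-cnf}, and Sect.~\ref{sec-application} solves Pb.~\ref{pb} for multiple context-free languages.

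\section{A Parikh-Equivalent Normal Form}\label{sec-normal}

In this section and the next, $G$ is an $(n,r,d)$-grammar for $L$, and $k$ has either of the values allowed in Th.~\ref{th-upper}. In both cases $k\geq r$. We put
\[\sigma=4r(2n+d),\qquad\Delta=(n+1)(r+1)^n,\qquad H=r\bigl(n+(n+\sigma)\Delta\bigr)\enspace.\]
Thus $\Delta\leq2^{O(n)}r^n$ and $H\leq2^{O(n)}r^{n+2}d$.

\subsection{Canonical Vectors}

The \emph{signature} of $x\in\nats^\delta$ is the triple $(\hd(x),\var(x),\ter(x))$, which depends linearly on $x$. Finitely many vectors have a given signature. Fix an order on $\delta$, and call $x$ \emph{canonical} if it is the lexicographically least vector with its signature.

\begin{lemma}\label{lem-canonical}
Let $x$ be canonical. Then every $y\in\nats^\delta$ with $y\leq x$ componentwise is canonical, and $|\supp(x)|\leq\sigma$.
\end{lemma}
\begin{proof}
If $y'$ has the signature of $y$ and precedes it, then $x-y+y'$ has the signature of $x$ and precedes it. This proves the first claim.

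Let $m=2n+d$ and $|\supp(x)|=tm$. The vectors $\mathbf 1_F$ with $F\subseteq\supp(x)$ are canonical, so their signatures are distinct. These signatures lie in $\nats^m$ and have norm at most $(r+1)tm$. Hence
\[2^{tm}\leq\binom{(r+1)tm+m}{m}\leq\bigl(\mathrm e((r+1)t+1)\bigr)^m\enspace.\]
For $t\geq4r\geq8$ we have $\mathrm e((r+1)t+1)\leq2t^2<2^t$. Therefore $t<4r$.\qed
\end{proof}

\subsection{Circuits and Pumps}

Among the nonzero $g\in\nats^\delta$ with $Ag=0$, call \emph{circuits} those whose support is minimal under inclusion and whose entries have greatest common divisor $1$. The circuits span the extreme rays of the cone $\set{z\geq0\mid Az=0}$. We refer to \cite{Sch} for this and for the other standard facts on polyhedra used below.

\begin{lemma}\label{lem-circuit}
Let $g$ be a circuit with support $F$.
\begin{enumerate}
\item[(a)] $F$ determines $g$, $|F|\leq n+1$, and $\|g\|\leq\Delta$.
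\item[(b)] For some head $Z$ of $F$, the vector $g$ is the count vector of a derivation $Z\Rightarrow^*uZv$ with $u,v\in\Sigma^*$ and $|uv|\leq r\Delta$.
\item[(c)] $\|\ter(\mathbf 1_F)\|\leq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the set of heads of $F$. Since $Ag=0$, it is also the set of variables in the bodies of $F$, and we take it as the vertex set of the graph of $F$. Let $A'$ be the submatrix of $A$ with rows $U$ and columns $F$. Its kernel is spanned by $g$. Otherwise, adding to $g$ a suitable multiple of another rational kernel vector would give a nonzero nonnegative kernel vector with smaller support. Hence
\begin{equation}\label{eq-rank}
\operatorname{rank}A'=|F|-1\enspace.
\end{equation}

(a) The first two claims follow at once. By Cramer's rule, the kernel contains a nonzero vector whose entries are, up to sign, minors of $A'$. The absolute value of a determinant is at most the product of the norms of its columns, and the columns of $A$ have norm at most $r+1$. So each entry of $g$ is at most $(r+1)^n$.

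(b) Call \emph{source} a strongly connected component $K$ of the graph that no edge enters from outside. Let $F_K$ be the set of productions of $F$ with head in $K$. The rows of $A'$ indexed by $K$ vanish outside $F_K$, so they annihilate the restriction of $g$ to $F_K$. Their rank is therefore at most $|F_K|-1$.

Suppose that there are two sources. Each variable of $U$ outside them is the head of a production of $F$, so $\operatorname{rank}A'\leq|F|-2$, against \eqref{eq-rank}. Thus the source $K$ is unique, and any $Z\in K$ reaches all of $U$. Now apply Lem.~\ref{lem-euler}.

(c) We claim that the graph has at least $|F|$ edges. Every vertex has an incoming edge, and $|F|\leq|U|+1$ by \eqref{eq-rank}. So if the claim fails, then $|F|=|U|+1$ and every vertex has exactly one incoming edge. The source $K$ is then a simple cycle, and each body of $F_K$ has at most one occurrence of a variable of $K$. The sum of the rows of $A'$ indexed by $K$ is thus nonnegative. It annihilates $g$, which is positive on $F$, so it is zero. This gives $\operatorname{rank}A'\leq|U|-1=|F|-2$, a contradiction.

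By the claim, the bodies of $F$ contain at least $|F|$ occurrences of variables. They therefore contain at most $(r-1)|F|\leq(r-1)(n+1)$ letters. In CNF, the claim shows that at least half of the productions of $F$ are binary, which leaves at most $\lfloor(n+1)/2\rfloor=\lceil n/2\rceil$ letters.\qed
\end{proof}

Let $g_1,\dots,g_M$ be the circuits $g$ for which $\mathbf 1_{\supp(g)}$ is canonical. For each $g_i$, fix a derivation $Z_i\Rightarrow^*u_iZ_iv_i$ as in Lem.~\ref{lem-circuit}(b), and call it the $i$-th \emph{pump}. A pump may be exponentially long, but it is determined by the signature of its support, which is a vector of small norm. This is why there are few pumps.

\begin{lemma}\label{lem-count}
We have $M\leq2^{O(n)}r^nE$, and the pumps can be computed in time $r^{O(n)}E\,|G|^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the set of triples in $\nats^n\times\nats^n\times\nats^d$ whose components have norms at most $n+1$, $r(n+1)$ and $k$, respectively. By Lem.~\ref{lem-circuit}, the vectors $\mathbf 1_{\supp(g_i)}$ are distinct and have signatures in $\mathcal T$. Being canonical, they have distinct signatures. Hence
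\[M\leq|\mathcal T|=\binom{2n+1}{n}\binom{r(n+1)+n}{n}E\leq\bigl(4\mathrm e(2r+1)\bigr)^nE\enspace.\]

For $\tau\in\mathcal T$, let $x_\tau$ be the canonical vector with signature $\tau$, if there is one. For a production $\pi$, let $\tau_\pi$ be the signature of $\unit_\pi$. By Lem.~\ref{lem-canonical}, for $\tau\neq0$ the vector $x_\tau$ is the least of those vectors $x_{\tau-\tau_\pi}+\unit_\pi$ that are defined. As $\mathcal T$ is downward closed, dynamic programming computes all $x_\tau$. Whenever $x_\tau=\mathbf 1_F$, Gaussian elimination tells whether the columns $F$ of $A$ have a kernel spanned by one positive vector. If so, it yields the circuit, and Lem.~\ref{lem-euler} yields the pump.\qed
\end{proof}

\subsection{Normal Trees}

To \emph{insert} the $i$-th pump $t$ times at a node labeled $Z_i$ of a derivation tree is to place $t$ copies of the pump immediately above that node. The yield $w$ of the node becomes $u_i^twv_i^t$. A derivation tree is \emph{normal} if it is obtained as follows.
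\begin{enumerate}
\item Take a derivation tree of a word of $L$ that applies at most $H$ productions and has at most $H$ letters. We call it the \emph{skeleton}.
\item For each variable $X$ of the skeleton, choose one node labeled $X$. At that node, insert each pump with $Z_i=X$ some number of times, with indices increasing from top to bottom. Use at most $\sigma$ distinct pumps overall.
\end{enumerate}

\begin{proposition}\label{prop-normal}
Every word of $L$ has the same Parikh image as the yield of some normal tree.
\end{proposition}
\begin{proof}
Consider a derivation tree of the word, with count vector $x$ and set of variables $U$. For each $Y\in U\setminus\set S$, choose an occurrence of least depth and mark the production applied at its parent. Let $s$ be the indicator vector of the marked productions. Then $s\leq x$ and $\|s\|\leq n-1$. By induction on the least depth, all of $U$ is reachable from $S$ in the graph of $\supp(s)$.

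Let $y$ be the canonical vector with the signature of $x-s$, and let $F=\supp(y)$. The heads of $F$ lie in $U$, and $|F|\leq\sigma$ by Lem.~\ref{lem-canonical}. Put $b=\unit_S-As$, so that $\|b\|\leq n(r+1)$. Since $Ax=\unit_S$, the vector $y$ lies in the polyhedron
\[\set{z\in\mathbb R_{\geq0}^\delta\mid Az=b,\ \supp(z)\subseteq F}\enspace.\]
A vertex of this polyhedron has at most $n$ nonzero entries, each at most $\|b\|(r+1)^{n-1}$ by Cramer's rule. Its norm is thus at most $n\Delta$. The recession cone is generated by the circuits $g$ with $\supp(g)\subseteq F$. Each of them satisfies $\mathbf 1_{\supp(g)}\leq y$, so it is one of the $g_i$ by Lem.~\ref{lem-canonical}. By the theorems of Minkowski--Weyl and Carath\'eodory,
\[y=z+\sum_{i\in I}\lambda_ig_i\enspace,\]
where $z\geq0$, $\|z\|\leq n\Delta$, $|I|\leq\sigma$, $\lambda_i\geq0$ and $\supp(g_i)\subseteq F$.

Let $x_0=s+y-\sum_{i\in I}\lfloor\lambda_i\rfloor g_i$. This is an integer vector with $x_0\geq s$, $Ax_0=\unit_S$ and $\|x_0\|\leq n+n\Delta+\sigma\Delta=H/r$. Its heads lie in $U$, so they are reachable from $S$ in the graph of its support. By Lem.~\ref{lem-euler}, $x_0$ is the count vector of a skeleton. This skeleton uses all marked productions, so it contains all of $U$, and in particular $Z_i$ for $i\in I$. Inserting the $i$-th pump $\lfloor\lambda_i\rfloor$ times, for each $i\in I$, gives a normal tree with count vector $s+y$. Finally, $\ter(s+y)=\ter(x)$.\qed
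\end{proof}

\section{Constructing a Small Bounded Subset}\label{sec-construction}

We now prove Th.~\ref{th-upper}. We may assume that distinct productions have distinct signatures, because deleting a duplicate leaves a subset of $L$ with the same Parikh image. Once the pumps are known, both objects below can be written down within the stated time.

\smallskip\noindent{\bf The Expression.}
Let $\Sigma=\set{a_1,\dots,a_d}$. Omitting empty words, define
\[R=(a_1^*\cdots a_d^*)^H,\qquad P=u_1^*\cdots u_M^*\,v_M^*\cdots v_1^*,\qquad B=(RP)^{2n}R\enspace.\]
The yield of a normal tree arises from a word of length at most $H$ by inserting at most $2n$ words of $P$, one on each side of each chosen node. Since $R$ contains all words of length at most $H$, this yield is in $B$. By Prop.~\ref{prop-normal}, $B$ is a solution.

From $k\geq r$ we get $E\geq\binom d2\binom k2\geq d^2r^2/16$. So $R$ has size $Hd\leq2^{O(n)}r^nE$. The expression $P$ has at most $2M$ stars and size at most $Mr\Delta$. With Lem.~\ref{lem-count}, this proves (i).

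\smallskip\noindent{\bf The Grammar.}
For each $X\in\mathcal X$ we take variables $X^\bullet$, $X_{j,h}$ and $X^{j,i}$, where $0\leq j\leq n$, $0\leq h\leq H$ and $1\leq i\leq M+1$. The initial variable is $S_{n,H}$. Write $\alpha_{j,h}$ for $\alpha$ with each variable $Y$ replaced by $Y_{j,h}$. The productions are the following, whenever the indices are in range:
\begin{align*}
&X^\bullet\to w&&\text{for }(X\to w)\in\delta\text{ with }w\in\Sigma^*,\\
&X_{j,h}\to\alpha_{j,h-1}&&\text{for }(X\to\alpha)\in\delta\text{ with }\alpha\notin\Sigma^*,\\
&X^{j,i}\to u_iX^{j,i}v_i&&\text{if }X=Z_i,
\end{align*}
together with $X_{j,h}\to X^\bullet\mid X^{j,1}$, $X^{j,i}\to X^{j,i+1}$ and $X^{j,M+1}\to X_{j-1,H}$.

Let $L'$ be the generated language. Erasing the decorations shows that $L'\subseteq L$. The yields of all normal trees are in $L'$, so $\Pi(L')=\Pi(L)$. The only recursion is through the productions $X^{j,i}\to u_iX^{j,i}v_i$. If $X^{j,i+1}$ generates $W$, then $X^{j,i}$ generates a subset of $u_i^*Wv_i^*$. Hence $L'$ is bounded, by induction and Lem.~\ref{lem-gs}.

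As for the size, $G$ has at most $n\binom{d+r}{r}\leq nE$ productions with body in $\Sigma^*$, and each is copied once. It has at most $n(r+1)^n\binom{d+r-1}{r-1}\leq r^{O(n)}E/d$ other productions, and each is copied $(n+1)H\leq r^{O(n)}d$ times. The rest of the grammar has size $O(n^2(H+Mr\Delta))$. The total is $r^{O(n)}E$, which proves (ii) and completes the proof of Th.~\ref{th-upper}.

\section{Matching Lower Bounds}\label{sec-lower}

Call a word of $L$ \emph{forced} if no other word of $L$ has its Parikh image. A forced word belongs to every solution, and to every $L'\subseteq L$ with $\Pi(L')=\Pi(L)$.

\begin{lemma}\label{lem-forced}
Let $z_1,\dots,z_N$ be pairwise nonconjugate primitive words. Suppose that each $z_i^\omega$ has arbitrarily long factors that are forced words of $L$. Then $\st(L)\geq N$, $\sz(L)\geq\sum_i|z_i|$ and $\gr(L)=\Omega(N)$.
\end{lemma}
\begin{proof}
Let $w_1^*\cdots w_q^*$ be a solution. For each $i$, some $w_j$ has arbitrarily high powers among the factors of $z_i^\omega$, so its root is conjugate to $z_i$. This gives the first two bounds.

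Now take a CNF grammar with $n'$ variables, none useless, for a bounded $L'\subseteq L$ containing the nonempty forced words. The tree of a long word has a long path, on which some variable repeats many times. So for each $i$ there is a variable $X$ with derivations $X\Rightarrow^*uXv$ in which $u,v$ are factors of $z_i^\omega$ and $|uv|$ is arbitrarily large. By Lem.~\ref{lem-gs}, the root of $\mathit{left}_X$ or of $\mathit{right}_X$ is conjugate to $z_i$. Hence $2n'\geq N$.\qed
\end{proof}

We obtain forced words from convexity. A \emph{weighting} assigns a real number to each letter, and the weight of a word is the sum over its letters. A word $w\in W$ is \emph{exposed} in $W$ if, under some weighting, it is strictly lighter than all other words of $W$. Comparing weights gives the following property.
\begin{quote}
$(*)$ If $w$ is exposed in $W$ and a product of $t$ words of $W$ has the Parikh image of $w^t$, then each of these $t$ words equals $w$.
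\end{quote}

\subsection{Many Letters}\label{sec-spheres}

\begin{lemma}\label{lem-spheres}
Let $\ell_0=r$, $\ell_1=r-2$ and $\ell_2=\dots=\ell_n=r-1$. If $d\leq n$, then $E\leq r^{O(n)}$. If $d>n$, there are languages $W_0,\dots,W_n$ over disjoint alphabets, with at most $d$ letters in total, such that each word of $W_j$ has length $\ell_j$ and is exposed in $W_j$, and $\prod_j|W_j|\geq r^{-O(n)}E$.
\end{lemma}
\begin{proof}
Let $\mu=\lfloor d/(n+1)\rfloor$. The number $E$ counts the vectors of norm $k$ in $\nats^{d+1}$, and $d+1\leq(\mu+1)(n+1)$. Splitting the coordinates into $n+1$ groups gives
\[E\leq\sum_{k_0+\dots+k_n=k}\ \prod_{j=0}^n\binom{\mu+k_j}{k_j}\leq\binom{k+n}{n}\binom{\mu+r-1}{r-1}^{n+1}\enspace.\]
The second inequality holds because $\ell\mapsto\binom{\mu+\ell}{\ell}$ is log-concave and the $k_j$ have mean $r-1$. Since $\binom{k+n}{n}\leq(2\mathrm er)^n$, this settles the case $\mu=0$.

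Let $\mu\geq1$. There are $\nu(\ell)=\binom{\mu+\ell-1}{\ell}$ vectors of norm $\ell$ in $\nats^\mu$. For $\ell\leq r$, their squared Euclidean lengths take at most $r^2$ values. For each $j$, choose a most frequent value for $\ell=\ell_j$. Let $W_j$ contain one word, over $\mu$ letters of its own, for each vector with that value. The weighting $-\Pi(w)$ exposes $w\in W_j$, by the Cauchy--Schwarz inequality. The bound on $\prod_j|W_j|$ follows from the display above, from $|W_j|\geq\nu(\ell_j)/r^2$, and from
\[\nu(r)\,\nu(r-2)\geq\tfrac12\,\nu(r-1)^2,\qquad r\,\nu(r-1)\geq\binom{\mu+r-1}{r-1}\enspace.\]
\qed
\end{proof}

\begin{proof}[of Th.~\ref{th-lower}(i)]
The claim is trivial for $d\leq n$. For $d>n$, take variables $S,Y_2,\dots,Y_n$ and put $Y_{n+1}=S$. For all $w_j\in W_j$, take the productions
\[S\to w_0\mid S\,w_1Y_2,\qquad Y_j\to w_jY_{j+1}\quad(2\leq j\leq n)\enspace.\]
This $(n,r,d)$-grammar generates $W_0(W_1\cdots W_nW_0)^*$. Each word $w_0(w_1\cdots w_nw_0)^t$ is forced: its length determines $t$, and $(*)$ applies on each alphabet. The words $w_1\cdots w_nw_0$ have equal lengths and distinct Parikh images, so their roots are pairwise nonconjugate. Apply Lem.~\ref{lem-forced} to these roots.\qed
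\end{proof}

\subsection{Many Variables}\label{sec-digits}

We next construct a finite language whose exposed words are both numerous and long. Let $D,m\geq1$ and $p\geq2$ be integers, $\rho=4Dp$, and $\kappa_i=\rho^{3(m-i)}$. The letters are $X_{0,0},\dots,X_{0,D}$ and $c$. For $1\leq i\leq m$ and $j\in\set{0,\dots,2p-1}^D$, let
\[\beta_i(j)=X_{i-1,0}\,X_{i-1,1}^{j_1}\cdots X_{i-1,D}^{j_D}\;c^{\,\kappa_i(j_1^2+\dots+j_D^2)}\enspace.\]
With the conventions $\unit_0=0$ and $X_{i,D+1}=\varepsilon$, the grammar $G_{D,p,m}$ has initial variable $X_{m,0}$ and productions
\[X_{i,l}\to X_{i,l+1}^{\,p}\,\beta_i(j)\qquad(1\leq i\leq m,\quad0\leq l\leq D,\quad j\equiv\unit_l\bmod2)\enspace.\]
The powers of $c$ are abbreviated by variables $C_h\to C_{h-1}^\rho$ for $1\leq h\leq3m$, where $C_0=c$. Since $j_1^2+\dots+j_D^2<\rho^2$, each power takes fewer than $2\rho$ symbols. The grammar is nonrecursive, with $(D+4)m$ variables, $D+2$ letters, and bodies of length at most $3\rho=12Dp$.

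A \emph{choice} is a sequence $\ch=(\ch_1,\dots,\ch_m)$ of vectors in $\set{0,2,\dots,2p-2}^D$. The weight of a sentential form is the least weight of a word derived from it.

\begin{lemma}\label{lem-digits}
For every choice $\ch$ there is a weighting such that, for all $i$ and $l$, the form $\beta_i(\ch_i+\unit_l)$ is strictly lighter than every other $\beta_i(j)$ with $j\equiv\unit_l\bmod2$.
\end{lemma}
\begin{proof}
We define the intended weight $\omega_{i,l}$ of $X_{i,l}$ by descending induction on $i$, maintaining $|\omega_{i,l}|\leq\kappa_i/(4p)$. Put $\omega_{m,l}=0$ and $\omega_{i,D+1}=0$. Given level $i$, write $\ch_i=(s_1,\dots,s_D)$ and $\gamma_l=\omega_{i,l}-p\,\omega_{i,l+1}$, so that $|\gamma_l|\leq3\kappa_i/8$. Define
\begin{align*}
\omega_{i-1,l}&=\gamma_l-\gamma_0-(2s_l+1)\kappa_i\qquad(1\leq l\leq D),\\
\omega_{i-1,0}&=\gamma_0-\sum_{l=1}^D\phi_l(s_l),\qquad\text{where }\phi_l(t)=\kappa_it^2+\omega_{i-1,l}\,t\enspace.
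\end{align*}
Then $|\omega_{i-1,l}|\leq4p\kappa_i$ for $l\geq1$, and $|\omega_{i-1,0}|\leq13Dp^2\kappa_i$. Both bounds are below $\kappa_{i-1}/(4p)=16D^3p^2\kappa_i$, as required.

Give $c$ weight $1$ and $X_{0,l}$ weight $\omega_{0,l}$. We now go upwards. Suppose that each $X_{i-1,l}$ has weight $\omega_{i-1,l}$. Then $\beta_i(j)$ has weight $\omega_{i-1,0}+\sum_{l\geq1}\phi_l(j_l)$. The parabola $\phi_l$ attains its minimum at
\[s_l+\frac12-\frac{\gamma_l-\gamma_0}{2\kappa_i}\enspace,\]
strictly between $s_l$ and $s_l+1$. So $s_l$ is its unique minimizer among even integers, and $s_l+1$ among odd integers. This proves the claim for level $i$. Moreover $\phi_l(s_l+1)-\phi_l(s_l)=\gamma_l-\gamma_0$, so $\beta_i(\ch_i+\unit_l)$ has weight $\gamma_l$ for $0\leq l\leq D$. For $l=D,\dots,0$ in turn, $X_{i,l}$ therefore has weight $p\,\omega_{i,l+1}+\gamma_l=\omega_{i,l}$, and the induction continues.\qed
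\end{proof}

\begin{corollary}\label{cor-digits}
The language of $G_{D,p,m}$ has at least $p^{Dm}$ exposed words, each of length at least $p^{Dm}$.
\end{corollary}
\begin{proof}
Under the weighting for $\ch$, every variable has a unique lightest body, hence a unique lightest derivation tree. The yield of this tree for $X_{m,0}$ is exposed. The tree contains every $X_{i,0}$, so it determines $\ch$. Two choices cannot give the same yield, since both trees would then be lightest under the same weighting. For the length, every tree from $X_{i,0}$ contains at least $p^D$ occurrences of $X_{i,D}$, each with a child $X_{i-1,0}$.\qed
\end{proof}

\begin{proof}[of Th.~\ref{th-lower}(iii)]
Fix an integer $D\geq10$, and let $r$ and $d$ be large in terms of $D$. It suffices to prove both estimates with exponents $1\pm O(1/D)$. The upper estimates follow from Th.~\ref{th-upper}, because $2^{O(n)}\leq r^{n/D}$ and $E\geq\binom{2D+r}{2D}\geq r^D$. For the lower estimates there are two cases.

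\smallskip\noindent{\bf Case $d\geq Dn$.}
Here $E\geq\binom{Dn+k}{Dn}\geq((r-1)/D)^{Dn}\geq r^{Dn/2}$. By part (i), both measures are at least $r^{-O(n)}E\geq(r^{2n}E)^{1-O(1/D)}$.

\smallskip\noindent{\bf Case $d<Dn$.}
Here $n$ is also large in terms of $D$. Put
\[m=\Bigl\lfloor\frac{n-2}{D+5}\Bigr\rfloor,\quad p=\Bigl\lfloor\frac r{12D}\Bigr\rfloor,\quad d'=d-D-3,\quad k'=(r-1)(m+1)\enspace.\]
Then $p^{Dm}\geq r^{n(1-O(1/D))}$ and $k'\geq k/(2D)$. Consequently
\[E':=\binom{d'+k'}{d'}\geq\Bigl(\frac{k'}k\Bigr)^{d'}\binom{d'+k}{d'}\geq\frac{E}{(2D)^{Dn}(k+1)^{D+3}}\geq r^{-n/D}E\enspace.\]
Let $W$ be the language of $G_{D,p,m}$. Let $W'=W_1\cdots W_mW_0$ be given by Lem.~\ref{lem-spheres} for the parameters $(m,r,d')$, over fresh letters; if $d'\leq m$, let $W'=\set\varepsilon$. In both cases $|W'|\geq r^{-O(m)}E'$, and $m+1$ variables with bodies of length at most $r$ generate $W'$. With one more variable and a fresh letter $\#$, we get an $(n,r,d)$-grammar for $L=(WW'\#)^*$.

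For $w$ exposed in $W$ and $w'\in W'$, all powers of $ww'\#$ are forced, by $(*)$. These words $ww'\#$ are primitive and pairwise nonconjugate. By Lem.~\ref{lem-forced} and Cor.~\ref{cor-digits},
\[\st(L)\geq p^{Dm}|W'|\geq r^{n-O(n/D)}E,\qquad\sz(L)\geq p^{2Dm}|W'|\geq r^{2n-O(n/D)}E\enspace.\]
\qed
\end{proof}

\subsection{Two Letters}

A cone in the plane has at most two edges, so over two letters we work with a large but finite number of repetitions. This allows us to store several counts in one.

\begin{proposition}\label{prop-binary}
Let $p\geq2$, $m\geq1$, $\ell=(2p+1)m$ and $N=\lceil p^m/\ell\rceil$. Some $L\subseteq\set{a,b}^*$ with $\st(L)\geq N$ and $\gr(L)=\Omega(N)$ has a grammar with $O(m)$ variables, $O(pm)$ productions and bodies of length $O(p)$.
\end{proposition}
\begin{proof}
Extend $G_{1,p,m}$ by letters $a,b,\#$ and by the productions
\[P_i\to\beta_i(j)\,P_{i+1}\,a^jba^{2p-j},\qquad P_{m+1}\to\#P_1,\qquad P_1\to b\enspace,\]
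where $1\leq i\leq m$ and $j\in\set{0,2,\dots,2p-2}$. The initial variable is $P_1$. A \emph{round} is a derivation $P_1\Rightarrow^*w\#P_1z$, with $w,z$ terminal, that rewrites each $P_i$ once. In every round $|w|\leq p^{O(m)}$, and $z$ has length $\ell$ and contains $m$ letters $b$. Under the weighting that Lem.~\ref{lem-digits} gives for $\ch$, exactly one pair $(w,z)=(w_\ch,z_\ch)$ minimizes the weight of $w$, and $z_\ch$ determines $\ch$. A word of length $\ell$ has at most $\ell$ conjugates. We can thus restrict attention to $N$ choices whose words $z_\ch$ are pairwise nonconjugate.

Let $T=N\ell$, and let $K=p^{O(m)}$ be a power of $p$ that exceeds $T|w|$ for every round. Turn the letters $X_{0,0}$, $X_{0,1}$, $c$, $\#$ into variables that derive only $a$, $a^K$, $a^{K^2}$, $a^{K^3}$, respectively. This takes $O(m)$ more variables, with one body of length at most $p$ each. Let $L$ be the resulting language. Repeating the round $(w_\ch,z_\ch)$ exactly $T$ times gives a word
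\[y_\ch=a^{\lambda_\ch}\,b\,z_\ch^T\in L\enspace.\]

\noindent{\bf Uniqueness.}
We claim that $y_\ch$ is the only word of $L$ with prefix $a^{\lambda_\ch}b$. Since $\lambda_\ch<(T+1)K^3$, a derivation of such a word has at most $T$ rounds. It therefore contains fewer than $K$ occurrences of each of $X_{0,0}$, $X_{0,1}$ and $c$. Reading $\lambda_\ch$ in base $K$, we see that it has exactly $T$ rounds and that these three counts are those of $w_\ch^T$. Comparing weights, every round is $(w_\ch,z_\ch)$, which proves the claim.

The Parikh image of a word of $L$ determines the number of rounds, through the number of letters $b$. Hence it determines the position of the first $b$. By the claim, $y_\ch$ is forced.

\smallskip\noindent{\bf Stars.}
Suppose that $w_1^*\cdots w_q^*$ is a solution with $q<N$, and write $y_\ch=w_1^{t_1}\cdots w_q^{t_q}$. Since $|y_\ch|>q\ell$, some $w_i^{t_i}$ has length at least $\ell$; take the last one. Its final $\ell$ letters lie among the last $q\ell$ letters of $y_\ch$, so they form a conjugate of $z_\ch$. They depend only on $w_i$. Distinct choices thus give distinct indices $i$, which contradicts $q<N$.

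\smallskip\noindent{\bf Grammars.}
Suppose that a CNF grammar with $n'<N/2$ variables, none useless, generates a bounded $L'\subseteq L$ containing all $y_\ch$. In a tree for $y_\ch$, consider the path from the root to the first $b$. The subtrees hanging to its right together yield $z_\ch^T$. We assign to $\ch$ one of the following two kinds of variable.

First, one of these subtrees may yield at least $\ell$ letters. Its root $Z$ derives no other word, since substituting that word would contradict the claim. The last $\ell$ letters of the word of $Z$ form a conjugate of $z_\ch$, so $Z$ determines $\ch$.

Otherwise, there are more than $T=N\ell$ such subtrees, and some variable $X$ labels more than $\ell$ of their parents. Then $X\Rightarrow^*uXv$, where $v$ is a factor of $z_\ch^T$ and $|v|\geq\ell$. By Lem.~\ref{lem-gs}, the last $\ell$ letters of $v$ depend only on $\mathit{right}_X$, so $X$ determines $\ch$.

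Each variable serves at most one choice of each kind. Hence $N\leq2n'$, a contradiction.\qed
\end{proof}

\begin{proof}[of Th.~\ref{th-lower}(ii)]
If $r$ exceeds a suitable constant, apply Prop.~\ref{prop-binary} with $p=\Theta(r)$ and $m=\Theta(n)$. Then $N\geq r^{\Omega(n)}$ for $n\geq n_0$. For smaller $r$, take $p=2$. The grammar has size $O(m)$, so it has a CNF with $O(m)$ variables, and $N=2^{\Omega(m)}$.\qed
\end{proof}

\begin{proof}[of Th.~\ref{th-cnf}]
Let $k=\lceil n/2\rceil$. The upper bounds for CNF follow from Th.~\ref{th-upper}, since $\binom{d+k}k\leq(3\mathrm e\max(1,d/n))^k$. For $d\leq n$, the lower bound is the case $p=2$ above.

For $d\geq n\geq3$, split the alphabet into parts $\Sigma_0,\dots,\Sigma_{k-1}$ whose sizes differ by at most one. Take the production $S\to SA_1\cdots A_{k-1}S$, together with $S\to a$ for $a\in\Sigma_0$ and $A_j\to a$ for $a\in\Sigma_j$. Making the first production binary gives a CNF grammar with $2k-1\leq n$ variables for $\Sigma_0(\Sigma_1\cdots\Sigma_{k-1}\Sigma_0)^*$. As in Sect.~\ref{sec-spheres}, Lem.~\ref{lem-forced} applies with $N=\prod_j|\Sigma_j|$. For positive numbers within a factor $2$ of each other, the harmonic mean, and hence the geometric mean, is at least $8/9$ of the arithmetic mean (Kantorovich's inequality). Since $k\leq2n/3$,
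\[N\geq\Bigl(\frac{8d}{9k}\Bigr)^k\geq\Bigl(\frac43\Bigr)^k\Bigl(\frac dn\Bigr)^k\enspace.\]

Finally, a grammar of size $s$ has at most $s$ letters and a CNF with $O(s)$ variables. The empty word lies in every bounded expression and costs $O(1)$ in a grammar. This gives the upper bound $2^{O(s)}$, and the case $p=2$ gives the lower bound.\qed
\end{proof}

\section{Application to Multiple Context-Free Languages}\label{sec-application}

In a \emph{multiple context-free grammar} of fan-out $f$, each variable derives tuples of words, of a fixed arity at most $f$. The initial variable has arity $1$. A production $X\to\varphi(Y_1,\dots,Y_j)$ builds each component of a tuple for $X$ by concatenating letters and components of tuples for $Y_1,\dots,Y_j$. We use two facts from \cite{SMFK}. Every such grammar can be effectively transformed so that each component of each argument is used exactly once, and we assume this form. The generated languages are effectively closed under intersection with regular languages.

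The \emph{underlying} context-free grammar replaces the production above by $X\to wY_1\cdots Y_j$, where $w$ lists the occurrences of letters in $\varphi$. Both grammars have the same Parikh image.

\begin{theorem}\label{th-mcfg}
Let $L$ be given by a multiple context-free grammar of fan-out $f$ whose underlying grammar is an $(n,r,d)$-grammar. One can compute a solution $B$ for $L$ of size $2^{O(f)}r^{O(n)}dE$. In particular, $L\cap B$ is a computable bounded multiple context-free subset of $L$ with the same Parikh image.
\end{theorem}
\begin{proof}
For each production of the underlying grammar, fix one original production that gives rise to it. Every normal tree then evaluates to a word of $L$. By Prop.~\ref{prop-normal}, it suffices to find $B$ containing these words.

A pump evaluates to a map $\psi$ on tuples. Let $\tau(i)$ be the index of the output component that contains the $i$-th input component. Let $e=\operatorname{lcm}(1,\dots,f)$, so that $f\leq e\leq2^{O(f)}$, and let $\chi=\psi^e$. The map $\tau^e$ is idempotent; let $J$ be its image. For $i\notin J$, the $i$-th output of $\chi$ is a constant word. For $i\in J$, it consists of the $i$-th input, letters, and inputs with indices outside $J$.

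On tuples in the range of $\chi$, the components outside $J$ are those constants. On such tuples, $\chi$ therefore acts componentwise as $x_i\mapsto\alpha_ix_i\beta_i$, for fixed words $\alpha_i,\beta_i$ of total length at most $er\Delta$. For $t\geq e$, write $t=et'+t''$ with $e\leq t''<2e$. The range of $\psi^{t''}$ is contained in that of $\chi$, so
\[\psi^t(x)_i=\alpha_i^{t'}\,\psi^{t''}(x)_i\,\beta_i^{t'}\enspace.\]

Productions never copy or cut a component. Hence the value of a normal tree arises by inserting at most $2f\sigma$ powers of such words $\alpha_i,\beta_i$ into the value of a normal tree in which each pump is inserted fewer than $2e$ times. The latter value has length at most $H'=H+2e\sigma r\Delta\leq2^{O(f)}r^{O(n)}d$.

Let $R'=(a_1^*\cdots a_d^*)^{H'}$, and let $P'$ be the product of all $\alpha_i^*$ and $\beta_i^*$, over all $M$ pumps. Then $B=(R'P')^{2f\sigma}R'$ contains the values of all normal trees. Its size is at most $(2f\sigma+1)(dH'+Mer\Delta)$. By Lem.~\ref{lem-count} and $d^2=O(E)$, this is $2^{O(f)}r^{O(n)}dE$.\qed
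\end{proof}

\end{document}
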